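# A proof by hand that longest-edge bisection degenerates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito, Kalmanovich and Solomon proved that longest-edge bisection degenerates without ties for uncountably many tetrahedra and for an open set of 4-simplices. They also proved that it degenerates with probability at least $1-e^{-cd}$ for a Gaussian $d$-simplex. Their proofs verify bisection sequences of lengths 32, 9 and 100, with more than a thousand edge comparisons in total. We prove the same three statements using an eight-step pattern in the plane, a three-step identity, and a general argument that needs no numerical verification.

## 1. Introduction

A *simplex* is a finite list of affinely independent points of a Euclidean space, and a *face* is a sublist. To **cut $XY$** is to replace the vertex $X$ by the midpoint of the edge $XY$. Thus cutting $XY$ and cutting $YX$ give the two halves of the simplex.

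A *branch* is an infinite sequence of simplices, each obtained from the previous one by cutting a longest edge. It is *strict* if the longest edge is unique at every step. It *degenerates* if
$$\vartheta(\Sigma)=\frac{\operatorname{vol}_d\Sigma}{(\operatorname{diam}\Sigma)^d},\qquad d=\dim\Sigma,$$
tends to $0$ along it. Call a simplex *bad* if some branch starting from it degenerates.

**Theorem** ([AKS, Theorems 1.2 and 1.3, Corollary 1.4]).

**(a)** Uncountably many pairwise non-similar tetrahedra have a strict degenerating branch.

**(b)** There is a nonempty open set of 4-simplices, each having a strict degenerating branch.

**(c)** There is $c>0$ with the following property. Let $d\ge4$, and let the $d+1$ vertices of $\Sigma_d$ be independent standard Gaussian vectors in $\mathbb R^d$. Then $\Sigma_d$ lies in the interior of the set of bad simplices with probability at least $1-e^{-cd}$. Almost surely, no simplex in its refinement tree has two edges of equal length.

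A strict branch obeys every tie-breaking rule, so (a) contains [AKS, Theorem 1.1]. The separate result of [AKS] on non-degenerating aperiodic branches is not discussed here.

### Previous work

No triangle is bad [RS]. Korotov [Ko], and independently [AKS], found a bad tetrahedron with a two-step recurrence. Korotov and Křížek [KK] extended it to a $(d-1)$-step recurrence in every dimension $d\ge3$. These examples are very short, but they need a favourable choice between tied edges in every period, so they give none of (a)–(c). The only earlier proofs of (a)–(c) that I know are those of [AKS].

### What is new

The theorem is due to [AKS]. The contribution here is a simpler proof of each part.

| | Proof in [AKS] | Proof here |
|---|---|---|
| (a) | 32 cuts, their matrix product, and 160 comparisons depending on a parameter | one planar pattern of 8 cuts, and 18 comparisons of integers between 0 and 64 |
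| (b) | 9 cuts, 81 comparisons, and estimates for matrix powers | 3 cuts and 13 lengths, with an open set that is visibly invariant |
| (c) | 100 further cuts and 981 comparisons, reported in summary | a general argument, using only that some open set of simplices is bad |

The underlying mechanism comes from [Ko] and [AKS]: a flat self-similar configuration is thickened in a direction that shrinks faster than the rest. The example for (a) is new, although it uses the same planar geometry, involving $\sqrt7$, as theirs. For (b), I observe that the nine-step sequence of [AKS] is a three-step sequence repeated three times, and I choose coordinates that respect this symmetry. For (c), Lemma 1 and the use of the central limit theorem follow [AKS], while Lemmas 2 and 3 are new. No result of these papers is assumed.

### Two elementary remarks

A cut halves the volume and at most halves the diameter, so it multiplies $\vartheta$ by at most $2^{d-1}$. Hence a branch degenerates as soon as $\vartheta\to0$ along an arithmetic progression of steps.

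For every quadratic form $\varphi$ and all reals $\lambda_a$ with sum zero,
$$\varphi\Big(\sum_a\lambda_ap_a\Big)=-\sum_{a<b}\lambda_a\lambda_b\,\varphi(p_a-p_b).\tag{1}$$
In particular, after a fixed sequence of cuts, every squared edge length is a fixed linear function of the initial squared edge lengths.

## 2. Tetrahedra: proof of (a)

We say that the point $(x,\sqrt7\,y,z)\in\mathbb R^3$ has *shadow* $(x,y)$ and *height* $z$. The squared length of an edge is its squared shadow length $\Delta x^2+7\Delta y^2$ plus its squared height difference. We choose shadows that repeat after eight cuts, and small heights that break the ties between shadows.

### The shadows

Let $A,B,C,D$ have shadows
$$(-4,0),\quad(4,0),\quad(2,2),\quad(-2,2).$$
They form an isosceles trapezoid with squared lengths
$$AB=AC=BD=64,\qquad AD=BC=32,\qquad CD=16.\tag{2}$$
Make the eight cuts below. The points $F$ and $G$ have the same shadow. From step 5 on we call them $P$ and $Q$, in an order to be specified.

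| Step | Vertices | Cut | Rivals | Midpoint and its shadow | New squared shadow lengths |
|---|---|---|---|---|---|
| 1 | $ABCD$ | $AB$ | $AC,BD$ | $E\ (0,0)$ | $EB=16,\ EC=ED=32$ |
| 2 | $BCDE$ | $BD$ | none | $F\ (1,1)$ | $FD=16,\ FC=FE=8$ |
| 3 | $CDEF$ | $CE$ | $DE$ | $G\ (1,1)$ | $GD=16,\ GE=8,\ GF=0$ |
| 4 | $DEFG$ | $ED$ | none | $H\ (-1,1)$ | $HD=8,\ HF=HG=4$ |
| 5 | $DHPQ$ | $PD$ | $QD$ | $I\ (-\frac12,\frac32)$ | $ID=IQ=4,\ IH=2$ |
| 6 | $DHIQ$ | $DQ$ | none | $J\ (-\frac12,\frac32)$ | $JQ=4,\ JH=2,\ JI=0$ |
| 7 | $HIJQ$ | $IQ$ | $HQ,JQ$ | $K\ (\frac14,\frac54)$ | $KH=2,\ KJ=KQ=1$ |
| 8 | $HJKQ$ | $QH$ | $JQ$ | $L\ (0,1)$ | $LJ=2,\ LH=1,\ LK=\frac12$ |

At each step the edge being cut has a longest shadow. Its *rivals* are the other edges with an equally long shadow. Every remaining edge has squared shadow length smaller by at least $2$.

At the end,
$$JH=JL=HK=2,\qquad JK=HL=1,\qquad LK=\tfrac12 .$$
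Compare this with (2). Both $(J,H,L,K)$ and its mirror labelling $(H,J,K,L)$ have as shadow the original trapezoid, shrunk by the factor $\sqrt{32}$.

### The heights

Put
$$h_1=(48,0,48,16),\qquad h_2=(0,64,16,40),\qquad h_3=(0,40,8,16).$$
For $0<t\le1/64$, let $T_i(t)$ consist of the points $A,B,C,D$ with the shadows above and heights $th_i$. The only affine dependence among the shadows is $B-A=2(C-D)$. No $h_i$ satisfies it, so each $T_i(t)$ is a tetrahedron.

All heights lie in $[0,1]$, so only a rival can be as long as the edge being cut. Averaging gives the following heights, in units of $t$. The table also specifies $P$ and $Q$.

| | $A$ | $B$ | $C$ | $D$ | $E$ | $F$ | $G$ | $H$ | $P$ | $Q$ | $I$ | $J$ | $K$ | $L$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $T_1$ | 48 | 0 | 48 | 16 | 24 | 8 | 36 | 20 | 36 | 8 | 26 | 12 | 17 | 14 |
| $T_2$ | 0 | 64 | 16 | 40 | 32 | 52 | 24 | 36 | 24 | 52 | 32 | 46 | 42 | 44 |
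| $T_3$ | 0 | 40 | 8 | 16 | 20 | 28 | 14 | 18 | 28 | 14 | 22 | 15 | 18 | 16 |

Each edge being cut has a strictly larger height difference than its rivals:

| | $AB>AC,BD$ | $CE>DE$ | $PD>QD$ | $IQ>HQ>JQ$ |
|---|---|---|---|---|
| $T_1$ | $48>0,16$ | $24>8$ | $20>8$ | $18>12>4$ |
| $T_2$ | $64>16,24$ | $16>8$ | $16>12$ | $20>16>6$ |
| $T_3$ | $40>8,24$ | $12>4$ | $12>2$ | $8>4>1$ |

So every cut is made on the unique longest edge. With $\mathbf 1$ the all-ones vector, the final heights in the three cases are
$$(J,H,L,K)=12\cdot\mathbf 1+\frac{h_2}8,\qquad (J,H,L,K)=46\cdot\mathbf 1-\frac{h_3}4,\qquad (H,J,K,L)=15\cdot\mathbf 1+\frac{h_1}{16}.$$
Rescale by $\sqrt{32}$ after each run of the pattern. Up to similarity, we obtain
$$T_1(t)\ \longrightarrow\ T_2(t/\sqrt2)\ \longrightarrow\ T_3(t)\ \longrightarrow\ T_1(t/\sqrt8).$$
The parameter stays in $(0,1/64]$, so this continues forever and gives a strict branch. The branch degenerates, because $T_1(t)$ has volume proportional to $t$ and diameter at least $8$.

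Finally, the longest and third-longest edges of $T_1(t)$ are $AB$ and $AC$. Their squared lengths have ratio $1+36t^2$, so the tetrahedra $T_1(t)$ are pairwise non-similar. ∎

## 3. An open set in dimension four: proof of (b)

For $a,b,c,w\in\mathbb R^4$, let $S(a,b,c,w)$ be the list
$$x_0=2a,\quad x_1=c-2a+2w,\quad x_2=w-c,\quad x_3=b+2w,\quad x_4=a-b+w .$$
We have $3w=2x_3+2x_4-2x_0-x_1-x_2$. Modulo $w$, the vectors $x_0-x_1$, $x_0-x_2$, $x_0-x_4$ equal $4a-c$, $2a+c$, $a+b$. Hence $(a,b,c,w)$ are linear coordinates on five-point lists up to translation, and $S$ is a simplex exactly when $a,b,c,w$ are linearly independent.

Cut $x_0x_1$, then $x_1x_2$, then $x_2x_3$. The midpoints are
$$y_0=\tfrac12c+w,\qquad y_1=-a+\tfrac32w,\qquad y_2=\tfrac12(b-c)+\tfrac32w,$$
and the resulting list is
$$(x_3,x_4,y_1,y_0,y_2)=2w+S\big(\tfrac b2,\tfrac c2,a,-\tfrac w2\big).$$
Put $\theta=2^{1/3}$ and write $(a,b,c)=(u_1,\theta u_2,\theta^2u_3)$. Up to a translation and the scale factor $\theta/2$, the three cuts act by
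$$(u_1,u_2,u_3,w)\ \longmapsto\ (u_2,u_3,u_1,-w/\theta).\tag{3}$$
They permute three vectors and shrink the fourth.

Consider first the flat configuration in which $w=0$ and the $u_i$ are unit vectors at mutual angles of $60^\circ$. There,
$$|pa+qb+rc|^2=(p^2+2qr)+(2r^2+pq)\,\theta+(q^2+pr)\,\theta^2 .$$
Using $\theta=1.2599\ldots$ and $\theta^2=1.5874\ldots$, we get these squared distances, each correct to within $0.01$:

| | $x_1$ | $x_2$ | $x_3$ | $x_4$ | $y_0$ | $y_1$ |
|---|---|---|---|---|---|---|
| $x_0$ | **12.17** | 9.69 | 3.07 | 3.85 | | |
| $x_1$ | | **7.73** | 5.45 | 6.57 | 3.04 | |
| $x_2$ | | | **6.11** | 3.43 | 5.67 | 1.93 |
| $x_3$ | | | | 4.83 | | |

Every edge that occurs during the three cuts is either in this table or an edge of the final list. By (3), the final list is similar to the initial one, with $x_3x_4$ corresponding to $x_0x_1$. Its longest edge is therefore $x_3x_4$. Each bold entry exceeds all other entries in its row and in the rows below. So each of the three cuts is made on the unique longest edge.

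By continuity, there is $\varepsilon>0$ such that this remains true, and $|x_0-x_1|>1$, whenever
$$\big||u_i|^2-1\big|<\varepsilon,\qquad \big|u_i\cdot u_j-\tfrac12\big|<\varepsilon\quad(i\ne j),\qquad |w|<\varepsilon .$$
These conditions, together with the linear independence of $u_1,u_2,u_3,w$, define a nonempty open set of 4-simplices. The map (3) sends this set into itself, so each of its members has a strict branch.

Each application of (3) divides the volume by $\theta$, while the diameter stays above $1$. Hence the branch degenerates. ∎

## 4. Gaussian simplices: proof of (c)

In high dimension, a face of $\Sigma_d$ with a fixed number of vertices is nearly regular. We therefore need a route from nearly regular simplices to the open set of (b). Instead of searching for one with five vertices, we allow many vertices and delete those we do not need. The first lemma justifies deletion.

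**Lemma 1.** *A simplex with a bad face is bad.*

*Proof.* First, diameters tend to zero along every branch, as Kearfott showed [Ke]. Indeed, if the diameter is at most $\delta$, the formula for a median shows that cutting a longest edge creates only edges of length at most $\frac{\sqrt3}2\delta$. So after finitely many cuts no longer edge remains.

Let $F_0,F_1,\dots$ be a degenerating branch of the face, and suppose the current simplex has $F_n$ as a face. As long as its diameter exceeds that of $F_n$, a longest edge $XY$ has an endpoint $X\notin F_n$. Cut $XY$, which preserves $F_n$. After finitely many such steps the two diameters agree, and we make the cut that takes $F_n$ to $F_{n+1}$.

This defines a branch. It degenerates because $\vartheta(\Sigma)\le\vartheta(F)$ whenever $F$ is a face of $\Sigma$: each added vertex multiplies the volume by at most $\operatorname{diam}\Sigma$. ∎

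Thus a simplex is bad if it can be turned into a bad simplex by cutting longest edges and deleting vertices.

Call a finite list of points, possibly affinely dependent, *stably bad* if every simplex whose squared edge lengths are sufficiently close to the squared distances of the list is bad. This property survives scaling and small perturbations.

**Lemma 2.** *Some list of $0/1$ vectors is stably bad.*

*Proof.* By (b), there is a stably bad list $x_1,\dots,x_k\in[0,1]^m$ with coordinates in $2^{-s}\mathbb Z$, for some $k,m,s$. We show that if $s\ge1$, then $s$ can be lowered by one at the cost of increasing $k$ and $m$.

Rounding down and up, write $x_i=\frac12(y_i+z_i)$, where $y_i,z_i\in[0,1]^m$ have coordinates in $2^{1-s}\mathbb Z$. Choose $M>2m$ and $f_1,\dots,f_k\in\{0,1\}^M$ such that any two differ in exactly $M/2$ places. For example, take the rows of a matrix in which every $0/1$ column of length $k$ occurs equally often. Put
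$$Y_i=(y_i,f_i),\qquad Z_i=(z_i,\mathbf 1-f_i),\qquad X_i=\tfrac12(Y_i+Z_i)=(x_i,\tfrac12\mathbf 1).$$
Then $|Y_i-Z_i|^2\ge M$, while every other squared distance among these $3k$ points is at most $m+M/2<M$.

So in any simplex with edge lengths close to those of $(Y_1,Z_1,\dots,Y_k,Z_k)$, a longest edge is one of the pairs $Y_iZ_i$. Cut it, delete its remaining endpoint, and repeat with the other pairs. We end with a simplex close to $(X_1,\dots,X_k)$, which is congruent to $(x_1,\dots,x_k)$. Hence $(Y_1,Z_1,\dots,Y_k,Z_k)$ is stably bad. ∎

**Lemma 3.** *There are $N$, $\varepsilon_0>0$ and an open ball $\Omega\subset\mathbb R^{\binom N2}$ such that every simplex with $N$ vertices and squared edge lengths $2\cdot\mathbf 1+\varepsilon\omega$, where $\omega\in\Omega$ and $0<\varepsilon<\varepsilon_0$, is bad.*

*Proof.* We lead a regular simplex to a stably bad one, allowing ties. Then we break the ties by a perturbation.

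**The target.** Take a stably bad list $x_1,\dots,x_k\in\{0,1\}^m$. Pad it with zeros so that $m\ge2$ is a power of $2$, and let $L\ge k$ be a large power of $2$. Consider a grid of $m$ rows, each with $3L$ cells, and put $N=3mL$.

The unit vectors $e_g\in\mathbb R^N$, indexed by the cells, form a regular simplex with squared edge lengths $2$. The *centroid* of a set of cells is the average of its vectors $e_g$.

Let $S_i$ be the set that has, in each row $a$, the $L$ consecutive cells following position $i+Lx_{ia}$. In row $a$, the symmetric difference of $S_i$ and $S_{i'}$ has size within $2k$ of $2L|x_{ia}-x_{i'a}|$. Therefore
$$\frac{|S_i\,\triangle\, S_{i'}|}{2L}\longrightarrow|x_i-x_{i'}|^2\qquad(L\to\infty).$$
The squared distance between the two centroids is $|S_i\triangle S_{i'}|/(mL)^2$. So we can fix $L$ such that the centroids of $S_1,\dots,S_k$ form a stably bad list.

**Reaching the target.** For $1\le2^j\le mL$, define a family $\mathcal F_j$ of sets of size $2^j$.

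- If $2^j\le L$, take all intervals of $2^j$ consecutive cells in a row.
- If $2^j>L$, divide the rows into consecutive groups of $2^j/L$, and take the part of each $S_i$ in each group.

The first family consists of the single cells, and the last is $\{S_1,\dots,S_k\}$.

Reading the grid row by row, each member of $\mathcal F_{j+1}$ has a first half and a second half, both in $\mathcal F_j$. No set is the first half of two members, or the second half of two members. This is clear for intervals, and for parts of the $S_i$ it holds because the starting position modulo $L$ determines $i$. Joining each first half to its second half therefore divides $\mathcal F_j$ into disjoint directed paths, possibly of length zero. List $\mathcal F_j$ path by path, and let $v_1,\dots,v_n$ be the centroids in this order.

*Round $j$* starts from the simplex $(v_1,\dots,v_n)$ and treats $p=1,\dots,n$ in turn. If $v_p$ ends a path, delete it. Otherwise cut $v_pv_{p+1}$. This leaves exactly the centroids of $\mathcal F_{j+1}$, so the successive rounds lead from the regular simplex to the target.

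Every cut is made on a longest edge. Indeed, all the points have nonnegative coordinates, the $v_q$ have squared norm $2^{-j}$, and the new midpoints have squared norm $2^{-j-1}$. The vectors $v_p$ and $v_{p+1}$ have disjoint supports. So $v_pv_{p+1}$ has the largest possible squared length, $2^{1-j}$, and it can tie only with edges $v_qv_{q'}$ where $p\le q<q'$.

**Breaking the ties.** The points $v_q$ of round $j$ are affinely independent and have coordinate sum $1$, so they are linearly independent. Choose linear forms on $\mathbb R^N$ with
$$\alpha_j(v_q)=(-1)^q,\qquad \beta_j(v_q)=(-1)^q(n-q),$$
and let $\varphi_j=\alpha_j\beta_j$. Then
$$\varphi_j(v_q-v_{q'})=\begin{cases}2(2n-q-q')&\text{if $q-q'$ is odd},\\ 0&\text{if $q-q'$ is even}.\end{cases}$$
Among the pairs $p\le q<q'$, this has its unique maximum at $(p,p+1)$.

Moreover, $\alpha_j$ vanishes at all midpoints created in round $j$, so $\varphi_j$ vanishes on every edge of every later round. Put $\varphi=\sum_j\eta^j\varphi_j$ with $\eta>0$ small. In round $j$, the terms of lower index vanish and the term of index $j$ dominates those of higher index. So $\varphi$ is strictly larger on each edge being cut than on any edge tied with it.

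Now apply the same cuts and deletions to an arbitrary simplex with $N$ vertices. By (1), each of the finitely many differences
$$(\text{squared length of the edge being cut})-(\text{squared length of another current edge})$$
is a linear function $\ell$ of the initial squared edge lengths. Let $\omega_0=(\varphi(e_g-e_{g'}))_{g<g'}$. We have shown that either $\ell(2\cdot\mathbf 1)>0$, or else $\ell(2\cdot\mathbf 1)=0$ and $\ell(\omega_0)>0$.

Let $\Omega$ be a small ball around $\omega_0$. For all sufficiently small $\varepsilon>0$, we then have $\ell(2\cdot\mathbf 1+\varepsilon\omega)>0$ for every $\ell$ and every $\omega\in\Omega$. So all the cuts are made on longest edges. For small $\varepsilon$, the final simplex has edge lengths close to those of the stably bad target, and is therefore bad. ∎

### Proof of (c)

Let $X_1,\dots,X_N$ be independent standard Gaussian vectors in $\mathbb R^d$, and put
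$$\omega=\Big(\frac{|X_a-X_b|^2-2d}{\sqrt d}\Big)_{a<b}.$$
By the central limit theorem, $\omega$ converges in law to a Gaussian vector as $d\to\infty$. The limiting covariance is nonsingular, because no nontrivial linear combination of the polynomials $(\xi_a-\xi_b)^2$ is constant, as the coefficients of $\xi_a\xi_b$ show. Hence there are $\rho>0$ and $d_0>\max(N,\varepsilon_0^{-2})$ such that $\Pr(\omega\in\Omega)\ge\rho$ for all $d\ge d_0$.

After scaling by $d^{-1/2}$, the simplex $(X_1,\dots,X_N)$ has squared edge lengths $2\cdot\mathbf 1+d^{-1/2}\omega$. By Lemma 3, it is bad when $\omega\in\Omega$ and $d\ge d_0$. This is an open condition on its vertices.

The simplex $\Sigma_d$ has $\lfloor(d+1)/N\rfloor$ disjoint faces with $N$ vertices, and these faces are independent. By Lemma 1, for $d\ge d_0$ it lies in the interior of the set of bad simplices with probability at least
$$1-(1-\rho)^{\lfloor(d+1)/N\rfloor}.$$
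For each of the finitely many $d$ with $4\le d<d_0$, that probability is positive, by (b) and Lemma 1 applied to the first five vertices. Together these give the bound $1-e^{-cd}$ for some $c>0$ and all $d\ge4$.

Finally, any fixed finite sequence of cuts acts on the vertices by an invertible linear map. The resulting vertices therefore have a joint density, so two distinct edges have equal length with probability zero. There are only countably many such sequences, which proves the last assertion. ∎
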